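\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dimRok}{\mathrm{dim}_{\mathrm{Rok}}}

\title[Rokhlin dimension and $\JS$-stability]{Rokhlin dimension for compact group actions on $\JS$-stable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

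\begin{document}

\begin{abstract}
We show that an action of a second countable compact group on a separable $\JS$-stable $C^*$-algebra has Rokhlin dimension $0$, $1$ or $\infty$, and that in the first two cases it absorbs the trivial action on the Jiang-Su algebra $\JS$. The towers are not assumed to commute, and the algebra need not be simple, nuclear or unital. It follows that an action of any such group on a compact metrizable space is free if and only if its $\JS$-stabilization has Rokhlin dimension at most one. We also construct, for every such group, an action on $\JS$ with Rokhlin dimension at most one. Thus the $K$-theoretic obstructions that are known for commuting towers disappear when the towers need not commute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rokhlin-type conditions express that a group acts freely on a $C^*$-algebra, and they allow one to transfer structure from the algebra to the crossed product. The Rokhlin property asks for a single approximately central tower, and $K$-theory often rules this out. Rokhlin dimension allows $d+1$ towers. It was defined for finite groups by Hirshberg, Winter and Zacharias \cite{HWZ}, and for compact groups by Gardella \cite{G1}. It comes in two versions, according to whether the towers are required to commute with each other.

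Three results from \cite{G1} are our starting point. A compact Lie group $G$ acts freely on a compact Hausdorff space $X$ exactly when the action on $C(X)$ has finite Rokhlin dimension, and this dimension is at most $\dim(X)-\dim(G)$ (Theorem 4.2 there). Finite Rokhlin dimension passes from a finite dimensional group $G$ to a closed subgroup $H$, with a bound that grows with $\dim(G/H)$ (Theorem 3.10). Finally, an infinite compact Lie group has no action of finite Rokhlin dimension with commuting towers on an algebra with exactly one nonzero $K$-group (Corollary 4.18). Problem 5.5 of that paper asks for obstructions in the version without commuting towers.

Much more is now known about commuting towers. Such actions preserve $\JS$-stability \cite{HWZ,G2,GHS}, and even absorb the trivial action on $\JS$ \cite{GL}. Their dimension can be finite and arbitrarily large, already on simple AF-algebras \cite{HP2}. The other version has been less well understood. Whether it preserves $\JS$-stability was left open in \cite{G2}. Gardella and Lupini \cite{GL} bounded it by $1$ for \emph{finite} groups acting on $\JS$-stable algebras, assuming that the dimension \emph{with commuting towers} is finite. Gardella, Hirshberg and Vaccaro \cite{GHV} obtained the bound $2$ for the $\JS$-stabilization of a strongly outer action of a finite group on a simple, unital, nuclear, stably finite algebra. Hirshberg and Phillips \cite{HP2} raised the question of whether the value $2$ occurs there.

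We determine the possible values in general. Our main result, Theorem \ref{main}, states that
\[\dimRok(\alpha)\in\{0,1,\infty\}\]
for every action $\alpha$ of a second countable compact group on a separable $\JS$-stable $C^*$-algebra, and that $\alpha$ is conjugate to $\alpha\otimes\id_\JS$ whenever $\dimRok(\alpha)<\infty$. This answers the two questions just mentioned. Our second result, Theorem \ref{model}, states that every second countable compact group acts on $\JS$ with Rokhlin dimension at most $1$. For finite groups such actions were known \cite{SWZ}. It follows that no $\JS$-stable algebra carries an obstruction of the kind sought in Problem 5.5 of \cite{G1}. (On the dual side, Kitamura \cite{Kit} has constructed outer actions of $\mathrm{Rep}(G)$ on $\JS$ for compact Lie groups $G$.)

Several ideas are borrowed. Averaging over a tower is the method of \cite{HW,G2}. Obtaining two colors from a positive element $h$ and from $1-h$ is the method of \cite{SWW,BBSTWW}. The use of comparison in central sequence algebras follows \cite{KR}, and the construction in Section 5 is a generalized inductive limit in the spirit of \cite{BK}. A recent preprint of OpenAI \cite{OAI} proves that a separable unital algebra is $\JS$-stable when its central sequence algebra has no characters, and that infinite minimal tensor powers of algebras without characters are $\JS$-stable. Our Lemma \ref{split} is a weak relative of the latter statement. We prove it directly and claim no priority for it. For unital algebras, \cite{OAI} also gives another route from Lemma \ref{average} to $\JS$-stability of the fixed point algebra.

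Section 2 fixes notation and collects the tools that we need. In Section 3 we prove the main theorem. In Section 4 we deduce versions of the freeness and restriction theorems of \cite{G1} for $\JS$-stable algebras, valid for all second countable compact groups and with the bound $1$; see Corollaries \ref{free} and \ref{restrict}. Section 5 contains the construction of actions on $\JS$. In Section 6 we explain why the results are sharp and pose two questions.

All groups are compact and second countable, and all actions are continuous.

\section{Notation and preliminaries}

We write cpc for completely positive contractive, and ucp for unital completely positive. A $G$-algebra is a nonzero $C^*$-algebra with an action of $G$. We give $C(G)$ the action $\mathtt{Lt}$ of left translation, we give $\JS$, $M_m$ and $C_0((0,1])$ the trivial action, and we give tensor products the diagonal action. The identity function on $[0,1]$ is denoted by $t$. An element is \emph{full} if it lies in no proper closed ideal.

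\subsection{Central sequence algebras and towers}
Let $A$ be a separable $G$-algebra with action $\alpha$. Let $A_{\infty,\alpha}$ be the image in $\ell^\infty(\N,A)/c_0(\N,A)$ of the bounded sequences on which $G$ acts continuously. Put
\[F=(A_{\infty,\alpha}\cap A')/\{x\in A_{\infty,\alpha}\colon xA=Ax=0\},\qquad E=F^G.\]
Then $F$ is a unital $G$-algebra, equal to $A_{\infty,\alpha}\cap A'$ when $A$ is unital. Multiplication gives an equivariant homomorphism $F\otimes_{\max}A\to A_{\infty,\alpha}$.

\begin{df}
Let $C$ be a separable, unital, nuclear $G$-algebra. A \emph{$C$-tower} is an equivariant cpc order zero map $C\to F$. A family of towers $\varphi_0,\dots,\varphi_d$ is \emph{full} if $\sum_j\varphi_j(1)$ is full in $E$. The \emph{Rokhlin dimension} $\dimRok(\alpha)$ is the least $d$ for which there are $C(G)$-towers $\varphi_0,\dots,\varphi_d$ with $\sum_j\varphi_j(1)=1$; see \cite{G1,GHS}.
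\end{df}

After repeating some of its members, a full family satisfies
\begin{equation}\label{full}
\sum_{j=0}^d y_j^*\varphi_j(1)y_j=1\quad\text{for some } y_0,\dots,y_d\in E.
\end{equation}
By \cite{WZ}, a cpc map $\varphi$ on $C$ has order zero if and only if $\varphi(c)\varphi(c')=\varphi(1)\varphi(cc')$ for all $c,c'\in C$. Towers correspond to equivariant homomorphisms $\pi\colon C_0((0,1])\otimes C\to F$ through $\varphi(c)=\pi(t\otimes c)$. For $f\in C_0((0,1])$ with $0\le f\le1$, we write $f(\varphi)$ for the tower $c\mapsto\pi(f\otimes c)$.

By the Choi-Effros theorem and averaging over $G$, an equivariant cpc map from $C$ to $F$ or to $A_{\infty,\alpha}$ is represented by a sequence of equivariant cpc maps $C\to A$. Likewise, invariant elements are represented by sequences of invariant elements.

\begin{lemma}\label{reindex}
Given separable subsets $S,T\subseteq F$, there is a unital equivariant endomorphism $\lambda$ of $F$ such that $\lambda(S)$ commutes with $T$. In particular, if $S$ is a separable unital invariant subalgebra, then there is a unital equivariant homomorphism from the infinite maximal tensor power of $S$ into $F$.
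\end{lemma}
\begin{proof}
Passing to a fixed subsequence, $(a_n)_n\mapsto(a_{r(n)})_n$, induces a unital equivariant endomorphism of $F$. Elements of $S$ are represented by central sequences. Hence a sufficiently fast growing $r$ makes a countable dense subset of $S$ commute with one of $T$. The second claim follows by iteration.
\end{proof}

\begin{lemma}\label{diagonal}
For $j=0,\dots,d$ and $n\in\N$, let $\varphi_{j,n}\colon C\to A_{\infty,\alpha}$ be equivariant cpc maps, and let $y_{j,n}\in A_{\infty,\alpha}$ be uniformly bounded invariant elements. Suppose that for all $a\in A$ and $c,c'\in C$, the expressions
\begin{gather*}
[\varphi_{j,n}(c),a],\qquad \big(\varphi_{j,n}(c)\varphi_{j,n}(c')-\varphi_{j,n}(1)\varphi_{j,n}(cc')\big)a,\\
[y_{j,n},a],\qquad \sum_j y_{j,n}^*\varphi_{j,n}(1)y_{j,n}a-a
\end{gather*}
tend to zero as $n\to\infty$. Then there are $C$-towers $\varphi_0,\dots,\varphi_d$ satisfying \eqref{full}. The same holds with the elements $y_{j,n}$ and $y_j$ omitted throughout.
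\end{lemma}
\begin{proof}
Represent the data by sequences of equivariant cpc maps and of invariant elements, and fix dense sequences in $A$ and $C$. For $k\in\N$, choose first $n$, and then a coordinate of the representing sequences, such that all the expressions have norm less than $1/k$ on the first $k$ terms of the dense sequences. As $k$ varies, these coordinates represent the required towers and elements.
\end{proof}

\subsection{Cuntz comparison and the Jiang-Su algebra}
We write $\precsim$ for Cuntz subequivalence, and $[a]$ for the class of a positive matrix $a$ over $S$ in the Cuntz semigroup $W(S)$. If $a\precsim b$ and $\ep>0$, then $(a-\ep)_+=r^*br$ for some $r$. Cpc order zero maps induce additive order preserving maps of Cuntz semigroups \cite{WZ}. An inequality in $W(S)$ already holds over some separable subalgebra of $S$. Put
\[Z_{m,m+1}=\{f\in C([0,1],M_{m+1}\otimes M_m)\colon f(0)\in1\otimes M_m,\ f(1)\in M_{m+1}\otimes1\}.\]
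We use the following known results.
\begin{itemize}
\item[(Z1)] \cite{Ror} In $W(S\otimes\JS)$, the relation $qx\le py$ with $q>p$ implies $x\le y$. The algebra $\JS$ has strict comparison with respect to its trace $\tau_\JS$, and contains a unital copy of $C([0,1])$ on which $\tau_\JS$ is Lebesgue measure.
\item[(Z2)] \cite[Proposition 5.1]{RW} If $S$ is unital and $\Phi\colon M_m\to S$ is cpc order zero with $1-\Phi(1)\precsim(\Phi(e_{11})-\ep)_+$ for some $\ep>0$, then there is a unital homomorphism $Z_{m,m+1}\to S$.
\item[(Z3)] \cite[Theorem 1.1]{DT} The algebra $Z_{2,3}^{\otimes\infty}$ contains $\JS$ unitally.
\item[(Z4)] \cite{Sz} If there is a unital homomorphism $\JS\to E$, then (since $G$ is compact) $\alpha$ is conjugate to $\alpha\otimes\id_\JS$.
\end{itemize}

\section{Reduction of the Rokhlin dimension}

\begin{thm}\label{main}
Let $G$ be a second countable compact group, let $A$ be a separable $\JS$-stable $C^*$-algebra, and let $\alpha\colon G\to\Aut(A)$ be an action. The following are equivalent:
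\begin{enumerate}
\item $\dimRok(\alpha)\le1$;
\item $\dimRok(\alpha)<\infty$;
\item there is a full family of $C(G)$-towers.
\end{enumerate}
If these conditions hold, then $\alpha$ is conjugate to $\alpha\otimes\id_\JS$. In particular, $A\rtimes_\alpha G$ and $A^G$ are $\JS$-stable.
\end{thm}

Clearly (1) implies (2) and (2) implies (3). For the rest of this section we assume (3), and we write $u=[1]\in W(E)$. We first merge the given towers into one, then enlarge this tower until its complement is small, and finally deform it into two towers that add up to $1$.

\subsection{A single full tower}

\begin{lemma}\label{average}
There is a full family of $C(G)\otimes\JS$-towers. If $\dimRok(\alpha)<\infty$, then it can be chosen so that its values at $1$ add up to $1$.
\end{lemma}
\begin{proof}
Writing $A\cong A\otimes\JS^{\otimes\infty}$ and using an approximate unit, we find cpc maps $\iota_n\colon\JS\to A$ such that
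\begin{equation}\label{central}
[\iota_n(z),a]\to0,\qquad(\iota_n(z)\iota_n(z')-\iota_n(zz'))a\to0,\qquad\iota_n(1)a\to a
\end{equation}
for $a\in A$ and $z,z'\in\JS$. Define $\tilde\iota_n\colon C(G,\JS)\to C(G,A)$ by
\[\tilde\iota_n(\xi)(g)=\alpha_g\big(\iota_n(\xi(g))\big).\]
These maps are cpc and equivariant. Since orbits in $A$ and ranges of functions $\xi$ are compact, they satisfy \eqref{central} for all constant functions $a\in A\subseteq C(G,A)$.

Let $\varphi_0,\dots,\varphi_d$ be $C(G)$-towers satisfying \eqref{full}. The formula $\hat\varphi_j(f\otimes a)=\varphi_j(f)a$ defines an equivariant cpc map $C(G,A)\to A_{\infty,\alpha}$, and
\[\hat\varphi_j(\xi)a=\hat\varphi_j(\xi a),\quad a\hat\varphi_j(\xi)=\hat\varphi_j(a\xi),\quad\hat\varphi_j(\xi)\hat\varphi_j(\xi')=\varphi_j(1)\hat\varphi_j(\xi\xi').\]
Hence Lemma \ref{diagonal} applies to the maps $\hat\varphi_j\circ\tilde\iota_n$ and to invariant lifts of the $y_j$. For the second claim, omit the $y_j$.
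\end{proof}

To merge towers we need orthogonal full elements. Tensor powers in the next lemma are maximal.

\begin{lemma}\label{split}
Let $D$ be a unital $C^*$-algebra without characters, and let $m\in\N$. Then some finite tensor power of $D$ contains $m$ pairwise orthogonal full positive contractions.
\end{lemma}
\begin{proof}
Let $\pi$ be an irreducible representation of a tensor power of a unital algebra, and let $\pi_l$ be its restriction to the $l$-th factor. The ranges of the $\pi_l$ generate commuting von Neumann factors. By a classical lemma of Murray and von Neumann, multiplication is therefore injective on the algebraic tensor product of these ranges. We use this twice.

We first find $N$ and a selfadjoint $h\in D^{\otimes N}$ that is not scalar in any irreducible representation. Finitely many commutators generate $D$ as an ideal. So there is a finite dimensional real subspace $V\subseteq D_{\mathrm{sa}}$, containing $1$, whose image in every unital representation has dimension at least $2$. Put $v=\dim V$, and choose $N$ with $2^N>2vN+1$. Consider the tuples $(T_1,\dots,T_N,x,c)$, where each $T_l\colon V\to\R^2$ is linear and surjective, $x\in\ker(T_1\otimes\dots\otimes T_N)$, and $c\in\R$. They form a smooth manifold of dimension
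\[2vN+(v^N-2^N)+1<v^N.\]
The smooth map sending such a tuple to $x+c1\in V^{\otimes N}$ thus misses some element $h$. Suppose that $\pi$ is irreducible and $\pi(h)=c1$. Then $h-c1$ is annihilated by the algebraic tensor product of the maps $\pi_l|_V$. Composing each of these with a linear surjection $\pi_l(V)\to\R^2$ contradicts the choice of $h$.

Scale $h$ to be a contraction. There is $\delta>0$ such that the spectrum of $h$ has diameter at least $\delta$ in every unital representation. Otherwise there would be unital representations $\sigma_n$ and $c\in\R$ with $\|\sigma_n(h-c1)\|\to0$. Then $h-c1$ would lie in a proper ideal, and hence in a primitive one.

Choose $L$ with $L\delta\ge3m+3$, and let $H\in(D^{\otimes N})^{\otimes L}$ be the sum of the $L$ copies of $h$. In an irreducible representation, the joint spectrum of these copies is the product of their spectra. Moving the copies one at a time from the bottom of their spectrum to the top, we find $L+1$ increasing points in the spectrum of $H$ with consecutive gaps in $[\delta,2]$. So this spectrum meets each of the disjoint open sets $U_j=(3j,3j+3)+3m\Z$, for $j=1,\dots,m$. Let $f_j\colon\R\to[0,1]$ be continuous and nonzero exactly on $U_j$. The elements $f_j(H)$ are pairwise orthogonal, and they are nonzero in every irreducible representation, hence full.
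\end{proof}

\begin{prop}\label{single}
There is a single full $C(G)\otimes\JS$-tower.
\end{prop}
\begin{proof}
By Lemma \ref{average}, there are $C(G)\otimes\JS$-towers $\Psi_0,\dots,\Psi_d$ satisfying \eqref{full}. Let $D\subseteq E$ be generated by the $y_j$ and the sets $\Psi_j(1\otimes\JS)$. An order zero map $\JS\to\C$ is a multiple of a character, and so vanishes. By \eqref{full}, it follows that $D$ has no characters.

By Lemmas \ref{split} and \ref{reindex}, $E$ contains pairwise orthogonal full positive contractions $c_0,\dots,c_d$. By Lemma \ref{reindex} again, we may assume that they, and finitely many elements witnessing their fullness, commute with the ranges of all the $\Psi_j$. Then $\Psi=\sum_jc_j\Psi_j$ is a tower. The ideal of $E$ generated by $\Psi(1)$ contains each $c_j\Psi_j(1)$, hence each $\Psi_j(1)$, hence $1$.
\end{proof}

In particular, there is a full $\JS$-tower. It takes values in $E$, and it gives $E$ a weak form of comparison.

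\begin{lemma}\label{comparison}
There is $K\in\N$ such that $x\le y$ whenever $x,y\in W(E)$ and $qx\le py$ for some $p,q\in\N$ with $q>Kp$.
\end{lemma}
\begin{proof}
Let $\Psi\colon\JS\to E$ be a full tower, put $k=\Psi(1)$, and write $1=\sum_{i=1}^Kz_i^*kz_i$ with $z_i\in E$. Let $x=[a]$ and $y=[b]$, and choose a separable unital subalgebra $S\subseteq E$ over which $q[a]\le p[b]$. By Lemma \ref{reindex}, we may assume that $\Psi(\JS)$ and the $z_i$ commute with $S$.

Since $q(K[a])\le Kp[b]$ and $q>Kp$, (Z1) gives $K[a\otimes1]\le[b\otimes1]$ in $W(S\otimes\JS)$. Applying the order zero map $s\otimes z\mapsto s\Psi(z)$ yields $K[ak]\le[bk]$. As $a=\sum_iz_i^*akz_i$, we conclude that $[a]\le K[ak]\le[bk]\le[b]$.
\end{proof}

\subsection{Towers with small complement}

\begin{prop}\label{large}
Let $C$ be a separable, unital, nuclear $G$-algebra for which there is a full $C\otimes\JS$-tower. Then for every $n\in\N$ there is a $C$-tower $\Phi$ with
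\[n[1-\Phi(1)]\le[(\Phi(1)-\tfrac12)_+]\quad\text{in }W(E).\]
\end{prop}
\begin{proof}
For $a\in E_+$, put $r(a)=\inf\{p/q\colon p,q\in\N,\ q[a]\le pu\}$. This function is subadditive, monotone for $\precsim$, and not increased by unital endomorphisms of $E$.

\emph{Step 1: a tower with thin boundary.} The given tower corresponds to an equivariant homomorphism $\pi\colon C_0((0,1],\JS)\otimes C\to F$ such that $\pi(t\otimes1)$ is full in $E$. Then $\pi((t-\delta)_+\otimes1)$ is full for some $\delta\in(0,1)$. After reparametrizing $[0,1]$, we may assume that $\delta=3/4$. By (Z1), there is a positive $s\in\JS$ with spectrum $[1/4,1/2]$ whose distribution under $\tau_\JS$ is uniform. Put
\[w=(t-s)_+\in C_0((0,1],\JS),\qquad v=\pi(w\otimes1)\in E.\]
Since $w>1/4$ where $t>3/4$, the element $(v-\frac14)_+$ is full.

For $0<\eta\le1/4$, define functions on $[0,1]$ by
\[e(x)=(1-2x/\eta)_+,\qquad f(x)=\min\{1,(2x/\eta-1)_+\},\qquad b=1-e-f.\]
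Then $ef=0$, and $b\geq 0$ is nonzero exactly on $(0,\eta)$. The map $\varphi(c)=\pi(f(w)\otimes c)$ is a $C$-tower with $\varphi(1)=f(v)$, and its range is annihilated by $e(v)$.

We claim that $r(b(v))\to0$ as $\eta\to0$. For $i\ge0$, choose a positive $g_i\in C_0((0,1])$ that is nonzero exactly where $(i-1)\eta<t<(i+1)\eta$. Choose a positive $b_i\in C^*(s)$ that is nonzero exactly where $(i-2)\eta<s<(i+1)\eta$. Comparing open supports in the commutative algebra generated by $t$ and $s$ gives $b(w)\precsim\sum_ig_i\otimes b_i$. The support of $b_i$ has trace at most $12\eta$, so $q[b_i]\le[1_\JS]$ whenever $12\eta q<1$. The functions $g_i$ with $i$ of a fixed parity are pairwise orthogonal. Hence
\[q[b(v)]\le\sum_i[\pi(g_i\otimes1)]\le2u,\]
which proves the claim.

\emph{Step 2: filling up the unit.} Put $a=(\frac14-v)_+$. It is orthogonal to the full element $(v-\frac14)_+$, so $L[a]+u\le Lu$ for some $L\in\N$. Using this twice, we get
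\begin{equation}\label{proper}
2L[a]\le L[a]+Lu=(L[a]+u)+(L-1)u\le(2L-1)u.
\end{equation}
Choose a separable unital invariant subalgebra $S\subseteq F$ that contains the range of $\pi$ and such that \eqref{proper} holds over $S^G$. Lemma \ref{reindex} provides $N$ commuting copies of $S$. Let $v_l$, $a_l$ and $\varphi_l$ be the corresponding copies of $v$, $a$ and $\varphi$, and put
\[\Phi=\sum_{l=1}^Ne(v_1)\cdots e(v_{l-1})\,\varphi_l.\]
The summands are towers with pairwise orthogonal ranges, so $\Phi$ is a tower. Telescoping gives
\[1-\Phi(1)=e(v_1)\cdots e(v_N)+\sum_{l=1}^Ne(v_1)\cdots e(v_{l-1})\,b(v_l).\]
We have $e(v_1)\cdots e(v_N)\precsim a_1\cdots a_N$. Tensoring $N$ copies of \eqref{proper} gives $(2L)^N[a_1\cdots a_N]\le(2L-1)^Nu$. Therefore
\[r(1-\Phi(1))\le\big(1-\tfrac1{2L}\big)^N+N\,r(b(v)).\]
Choose first $N$ and then $\eta$ so that this is less than $1/(2Kn+1)$, with $K$ as in Lemma \ref{comparison}. Since $\Phi(1)$ commutes with $v_1$ and dominates $f(v_1)$, we have $(v_1-\frac14)_+\precsim(\Phi(1)-\frac12)_+$. So $(\Phi(1)-\frac12)_+$ is full.

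\emph{Step 3: comparison.} Put $x=[1-\Phi(1)]$ and $y=[(\Phi(1)-\frac12)_+]$. Then $u\le x+y$, and $x\le u\le My$ for some $M\in\N$. By Step 2 there are $p,q$ with $q-p>2Knp$ and $qx\le pu\le px+py$. Induction on $j$ gives
\[j(q-p)x+px\le px+jpy.\]
Taking $j=M$, we get $M(q-p)x\le2Mpy$, and hence $M(q-p)(nx)\le2nMp\,y$. Lemma \ref{comparison} now shows that $nx\le y$.
\end{proof}

\begin{cor}\label{drop}
For every $m\ge2$, there is a unital homomorphism $Z_{m,m+1}\to E$.
\end{cor}
\begin{proof}
Compose a full $\JS$-tower with a nonzero cpc order zero map $M_m\otimes\JS\to\JS\otimes\JS\cong\JS$. The result is again full, since $\JS$ is simple and order zero maps preserve Cuntz comparison. Proposition \ref{large} then gives an $M_m$-tower $\Phi$ with
\[(Km+1)[1-\Phi(1)]\le[(\Phi(1)-\tfrac12)_+]=m[(\Phi(e_{11})-\tfrac12)_+].\]
The claim follows from Lemma \ref{comparison} and (Z2).
\end{proof}

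\subsection{Two towers}
Fix $m\ge2$, and index the matrix units of $M_{m+1}$ by $0,\dots,m$. Put
\[D_m=\{f\in C([0,1],M_{m+1})\colon f(0)\in\C1\},\qquad\kappa=1-te_{00}\in D_m,\]
and let $h=\diag(\frac1m,\frac2m,\dots,1)\in M_m$.

\begin{lemma}\label{interval}
\begin{enumerate}
\item There is a unitary $v\in D_m\otimes M_m$ such that
\[\|v(\kappa\otimes h)v^*-1\otimes h\|<2/m.\]
\item There are cpc order zero maps $\rho_0,\rho_1\colon M_m\to Z_{m,m+1}$ such that
\[\|\rho_0(h)+\rho_1(h)-1\|<2/m.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=m(m+1)$. Both algebras have the form
\[I=\{f\in C([0,1],M_N)\colon f(0)\in P_0,\ f(1)\in P_1\},\]
where $P_0$ and $P_1$ are unital full matrix subalgebras. Let $a,b\in I$ be selfadjoint, and suppose that each is conjugate in $C([0,1],M_N)$ to a diagonal matrix of affine functions. Let $\Delta_a(t)$ and $\Delta_b(t)$ be the diagonal matrices of their eigenvalues in increasing order. We claim that if $\|\Delta_a-\Delta_b\|\le1/m$, then $\|vav^*-b\|<2/m$ for some unitary $v\in I$.

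Divide $[0,1]$ into finitely many intervals on each of which the affine functions keep their order. On each interval, a continuous unitary conjugates $a$ to $\Delta_a$. Two unitaries that conjugate $a(t_0)$ to $\Delta_a(t_0)$ differ by an element of the unitary group of the commutant of $\Delta_a(t_0)$, and this group is connected. Interpolating over very short intervals, we obtain a continuous unitary $w_a$ with $\|w_aaw_a^*-\Delta_a\|<1/(2m)$. For $i=0,1$, we can prescribe $w_a(i)$ to be any unitary that conjugates $a(i)$ to $\Delta_a(i)$. The same applies to $b$. Ordering the eigenvalues of $a(i)$ and $b(i)$ inside $P_i$, we can choose the endpoint values so that $w_b(i)^*w_a(i)\in P_i$. Then $v=w_b^*w_a$ proves the claim.

The $i$-th eigenvalue of $1\otimes h$ is $\mu_i=\lceil i/(m+1)\rceil/m$. That of $\kappa(1)\otimes h$ is $(\lceil i/m\rceil-1)/m\ge\mu_i-1/m$. Since $\kappa(1)\le\kappa(t)\le1$, the $i$-th eigenvalue of $\kappa(t)\otimes h$ lies in $[\mu_i-1/m,\mu_i]$ for all $t$. This proves (1).

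For (2), note that $x\mapsto\kappa(1)\otimes x$ and $x\mapsto(0\oplus x)\otimes1$ are representations of $M_m$ on $\C^N$ with the same multiplicity $m$. Choose a unitary path $(u_t)$ from $1$ to a unitary that conjugates the first to the second. Then $\rho_0(x)(t)=u_t(\kappa(t)\otimes x)u_t^*$ defines a cpc order zero map into $Z_{m,m+1}$. The $i$-th eigenvalue of $\rho_0(h)(t)$ lies in $[\mu_i-1/m,\mu_i]$. Since $1-\mu_{N+1-i}=\mu_i-1/m$, so does that of $1-\rho_0(h)(t)$. Apply the claim to $a=\rho_0(h)$ and $b=1-\rho_0(h)$, and put $\rho_1=v\rho_0(\cdot)v^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{drop} and Lemma \ref{reindex}, there is a unital homomorphism $Z_{2,3}^{\otimes\infty}\to E$. By (Z3) and (Z4), $\alpha$ is conjugate to $\alpha\otimes\id_\JS$. It remains to prove (1).

Fix $m\ge2$. Propositions \ref{single} and \ref{large} give a $C(G)$-tower $\Phi$ such that $k=\Phi(1)$ satisfies
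\[m[(1-2k)_+]\le m[1-k]\le[(k-\tfrac12)_+].\]
Put $c=(1-4k)_+=2((1-2k)_+-\frac12)_+$. Then there are $x_1,\dots,x_m\in(k-\frac12)_+^{1/2}E$ with $x_i^*x_j=\delta_{ij}c$. Since $c$ is orthogonal to $(k-\frac12)_+$, these relations extend to $0\le i,j\le m$ if we put $x_0=c^{1/2}$. So $e_{ij}\mapsto x_ix_j^*$ is a cpc order zero map $M_{m+1}\to E$ that sends $e_{00}$ to $c$. It induces a unital homomorphism $\pi\colon D_m\to E$ with $\pi(\kappa)=1-c$. On the other hand, with $f(x)=\min\{4x,1\}$, the tower $\Phi'=f(\Phi)$ satisfies $\Phi'(1)=1-c$.

Let $S\subseteq F$ be the separable invariant subalgebra generated by the ranges of $\pi$ and $\Phi'$. With $v$ as in Lemma \ref{interval}, put $V=(\pi\otimes\id)(v)$, which is an invariant unitary in $S\otimes M_m$. Define
\[\Psi\colon C(G)\to S\otimes M_m,\qquad\Psi(\xi)=V(\Phi'(\xi)\otimes h)V^*.\]
This is an equivariant cpc order zero map, and $\|\Psi(1)-1\otimes h\|<2/m$.

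By Corollary \ref{drop} and Lemma \ref{reindex}, there is a unital homomorphism $Z_{m,m+1}\to E\cap S'$. We use it to regard $\rho_0$ and $\rho_1$ as maps into $E\cap S'$. Composing $\Psi$ with the equivariant order zero maps $s\otimes x\mapsto s\rho_i(x)$, we obtain $C(G)$-towers $\varphi_0$ and $\varphi_1$ with $\|\varphi_i(1)-\rho_i(h)\|<2/m$. Hence
\[\|\varphi_0(1)+\varphi_1(1)-1\|<6/m.\]
Since $m$ is arbitrary, Lemma \ref{diagonal} shows that $\dimRok(\alpha)\le1$.
\end{proof}

\section{Free actions and restrictions to closed subgroups}

Tensoring with $\id_\JS$ does not increase the Rokhlin dimension. So for every action $\alpha$ on a separable $C^*$-algebra, $\dimRok(\alpha)<\infty$ implies $\dimRok(\alpha\otimes\id_\JS)\le1$. Because this bound does not depend on the group, it survives passage to inverse limits of groups.

\begin{cor}\label{free}
Let a second countable compact group $G$ act on a compact metrizable space $X$, and let $\alpha$ be the induced action on $C(X)$. Then $\dimRok(\alpha\otimes\id_\JS)$ is at most $1$ if the action on $X$ is free, and is infinite otherwise.
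\end{cor}
\begin{proof}
Suppose that the action is free. Choose decreasing closed normal subgroups $N_n$, with trivial intersection, such that each $G/N_n$ is a Lie group. Then $G/N_n$ acts freely on $X/N_n$, so its action on $C(X/N_n)$ has finite Rokhlin dimension by \cite[Theorem 4.2]{G1}. By Theorem \ref{main}, its action on $C(X/N_n)\otimes\JS$ has two $C(G/N_n)$-towers whose values at $1$ add up to $1$. Since $C(X)$ is central, these are also towers for $C(X)\otimes\JS$. Compose them with the equivariant conditional expectations $C(G)\to C(G/N_n)$, which converge pointwise to the identity, and apply Lemma \ref{diagonal}.

Now suppose that $gx=x$ with $g\ne1$. Evaluating a $C(G)$-tower at $x$ gives an order zero map $\psi$ with $\psi\circ\mathtt{Lt}_g=\psi$. Choose a partition of unity $(f_i)$ on $G$ with $f_i\mathtt{Lt}_g(f_i)=0$. Then $\psi(f_i)^2=0$ for all $i$, so $\psi(1)=0$. Hence the values at $1$ of finitely many towers cannot add up to $1$.
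\end{proof}

\begin{cor}\label{restrict}
Let $\alpha$ be an action of a second countable compact group $G$ on a separable $\JS$-stable $C^*$-algebra, with $\dimRok(\alpha)<\infty$. Then $\dimRok(\alpha|_H)\le1$ for every closed subgroup $H$ of $G$.
\end{cor}
\begin{proof}
By Lemma \ref{average}, there are $C(G)\otimes\JS$-towers $\Psi_0,\dots,\Psi_d$ with $\sum_j\Psi_j(1)=1$. Lift them to equivariant cpc maps into $A_{\infty,\alpha}\cap A'$. The group $H$ acts freely on $G$. So Corollary \ref{free} gives two asymptotically order zero sequences of $H$-equivariant cpc maps $\chi_{i,n}\colon C(H)\to C(G)\otimes\JS$, with $\chi_{0,n}(1)+\chi_{1,n}(1)\to1$. Lemma \ref{diagonal}, applied to the maps $\Psi_j\circ\chi_{i,n}$, shows that $\dimRok(\alpha|_H)\le2d+1$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}
Let $\alpha$ be a strongly outer action of a finite group on a simple, separable, unital, nuclear, stably finite $C^*$-algebra. By \cite[Theorem A]{GHV}, $\dimRok(\alpha\otimes\id_\JS)\le2$. Theorem \ref{main} shows that the value $2$ does not occur.
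\end{rem}

\section{Actions on the Jiang-Su algebra}

\begin{thm}\label{model}
Every second countable compact group has an action on $\JS$ with Rokhlin dimension at most $1$. Consequently, it has such an action on every separable $\JS$-stable $C^*$-algebra.
\end{thm}

The second statement follows from the first by tensoring with a trivial action. By the Peter-Weyl theorem and Corollary \ref{restrict}, it suffices to prove the first when $G$ is a countable product of unitary groups, and we assume this from now on.

We build a simple stably finite algebra inside a purely infinite one. The building blocks are fields over the cone
\[X=([0,1]\times G)/(\{0\}\times G),\]
on which $G$ acts by left translation. Near the base $\{1\}\times G$, translation provides a tower. Away from the base the fibers are purely infinite, and they provide a second one.

\subsection{Building blocks}
Call a $C^*$-algebra \emph{point-like} if it is separable, unital and nuclear, satisfies the UCT, and has $(K_0,[1],K_1)\cong(\Z,1,0)$. By the Kirchberg-Phillips theorem, a point-like Kirchberg algebra is isomorphic to $\OI$. Given a finite set $\GG$ and $\delta>0$, a ucp map $\sigma$ is a \emph{$(\GG,\delta)$-embedding} if $\|\sigma(xy)-\sigma(x)\sigma(y)\|<\delta$ and $\|\sigma(x)\|>\|x\|-\delta$ for all $x,y\in\GG$. We fix a free ultrafilter $\omega$ on $\N$.

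\begin{lemma}\label{unique}
Let $\Lambda$ be point-like, let $K\subseteq\Lambda$ be compact, and let $\ep>0$. Then there are $\GG$ and $\delta$ with the following property. For any two $(\GG,\delta)$-embeddings $\sigma,\sigma'$ of $\Lambda$ into a unital Kirchberg algebra $Q$, there is a unitary $w\in Q$ with $\|w\sigma(b)w^*-\sigma'(b)\|<\ep$ for all $b\in K$.
\end{lemma}
\begin{proof}
Otherwise there are unital Kirchberg algebras $Q_n$ and two unital embeddings $\Lambda\to\prod_\omega Q_n$ that are not approximately unitarily equivalent. The ultraproduct is simple, so both ranges lie in a separable simple unital subalgebra $P$. Since each $Q_n$ is $\OI$-stable, the inclusion of $P$ extends to a homomorphism $P\otimes\OI\to\prod_\omega Q_n$. The two embeddings $\Lambda\to P\otimes\OI$ are unital, nuclear and full. They have the same $KK$-class, because the unit map $\C\to\Lambda$ is a $KK$-equivalence.

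By Kirchberg's uniqueness theorem \cite[Theorem B]{Gab}, two unital full homomorphisms with the same $KK$-class, from a separable nuclear algebra into a unital $\OI$-stable one, are asymptotically unitarily equivalent. This is a contradiction.
\end{proof}

We recall a construction of Kumjian \cite{Kum}. Let $P$ be separable, unital and nuclear. Let $\pi$ be a faithful unital representation of $P$ on a separable Hilbert space $H$, whose range contains no nonzero compact operator. The Toeplitz-Pimsner algebra of the correspondence $H\otimes P$ is the universal algebra generated by $P$ and elements $s_\xi$, linear in $\xi\in H$, with $s_\xi^*s_\eta=\langle\xi,\eta\rangle1$ and $as_\xi=s_{\pi(a)\xi}$ for $a\in P$. It is a unital Kirchberg algebra, and the inclusion of $P$ is a $KK$-equivalence \cite{Kum,Pim}. If $P$ is a $G$-algebra, we can take $\pi$ to be part of a covariant pair $(\pi,U)$. The action then extends by $s_\xi\mapsto s_{U_g\xi}$.

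Since $X$ is contractible, iterating this construction gives unital equivariant inclusions of point-like algebras
\[C(X)\subseteq\OO_{(1)}\subseteq C(X,\OO_{(1)})\subseteq\OO_{(2)}\subseteq C(X,\OO_{(2)})\subseteq\cdots,\]
where $\OO_{(n)}\cong\OI$ sits in $C(X,\OO_{(n)})$ as the constant functions. Let $\OO$ be the closure of the union, and let $\gamma$ be its action. On $C(X,\OO_{(n)})$, the action is given by $(\gamma_hf)(t,g)=\gamma_h(f(t,h^{-1}g))$.

Define an equivariant cpc order zero map $\psi\colon C(G)\to C(X)$ by $\psi(f)(t,g)=tf(g)$. In constructing $\OO_{(1)}$, we include the representation of $C(X)$ on $L^2(\{1\}\times G)$ as a summand. The constant function then gives an invariant isometry $s\in\OO_{(1)}$ with $s^*\psi(1)s=1$.

\begin{df}
A \emph{block of level $n$} is an algebra of the form
\[\Lambda=\{f\in C(X,\OO_{(n)})\colon\gamma_g^{-1}(f(1,g))\in D\text{ for all }g\in G\},\]
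where $D$ is the image of $1\otimes\JS$ under some isomorphism $\OI\otimes\JS\to\OO_{(n)}$. It is an invariant unital subalgebra of $\OO_{(n+1)}$. We identify $D$ with $\JS$, and define a surjective homomorphism $\partial\colon\Lambda\to C(G,\JS)$ by $(\partial f)(g)=\gamma_g^{-1}(f(1,g))$.
\end{df}

\begin{lemma}\label{block}
Let $\Lambda$ be a block.
\begin{enumerate}
\item $\Lambda$ is point-like, and every $f\in\Lambda$ that vanishes nowhere on $X$ is full.
\item The tracial states of $\Lambda$ are the maps $f\mapsto\int\tau_\JS(\partial f(g))\,d\mu(g)$, for probability measures $\mu$ on $G$. The trace $\tau_\Lambda$ given by Haar measure is invariant.
\item There are equivariant cpc order zero maps $\varphi_0,\varphi_1\colon C(G)\to\Lambda$ and an invariant contraction $y\in\Lambda$ with $\varphi_0(1)+y^*\varphi_1(1)y=1$.
\item For all $\GG$, $\delta$ and compact $K\subseteq\Lambda$, there is a $(\GG,\delta)$-embedding $\sigma\colon\Lambda\to\JS$ with $|\tau_\JS(\sigma(b))-\tau_\Lambda(b)|<\delta$ for all $b\in K$.
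\end{enumerate}
\end{lemma}
\begin{proof}
Let $n$ be the level of $\Lambda$. The kernel of $\partial$ is $J=C_0(X\setminus(\{1\}\times G),\OO_{(n)})$.

(1) As an extension of $C(G,\JS)$ by $J$, the algebra $\Lambda$ is nuclear and satisfies the UCT. Its inclusion into $C(X,\OO_{(n)})$ is the identity on $J$. On the quotients by $J$ it induces the inclusion $C(G,D)\to C(G,\OO_{(n)})$, which is an isomorphism on $K$-theory. By the five lemma, $\Lambda$ is point-like. The second claim holds because $\Lambda$ is a $C(X)$-algebra with simple fibers.

(2) The ideal $J$ is $\OI$-stable, so every tracial state vanishes on it. The claims follow.

(3) Put $\varphi_0(f)(t,g)=(1-(1-t)^2)f(g)1$, $\varphi_1(f)(t,g)=(1-t)\psi(f)$, and $y(t,g)=(1-t)^{1/2}s$.

(4) Let $R=\{f\in C([0,1],\OI)\colon f(1)\in\C1\}$. Sending $f$ to the function $(t,g)\mapsto\gamma_g^{-1}(f(t,g))$ embeds $\Lambda$ unitally into $R\otimes\JS\otimes C(G)$.

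We claim that $R$ embeds unitally into $\JS_\omega$. The cone $C_0([0,1),\OI)$ is quasidiagonal \cite{Voi}, so it embeds into an ultraproduct of matrix algebras. Compose this embedding with isometric cpc order zero maps from the matrix algebras into $\JS$, and restrict to $(1-t)\otimes\OI$. We get a cpc order zero map $\OI\to\JS_\omega$ of norm one, and hence a unital homomorphism $R\to\JS_\omega$. Its kernel consists of the functions that vanish on some closed set $Y\subseteq[0,1]$ with $0\in Y$. If $Y\ne[0,1]$, then $Y$ has a nonempty clopen subset that avoids $1$. This gives a nonzero homomorphism $\OI\to\JS_\omega$, which is impossible since $\JS_\omega$ is finite. The claim follows. Note that evaluation at $1$ is the only tracial state on $R$.

By the Hahn-Mazurkiewicz theorem, there is a continuous surjection $[0,1]\to G$. By letting it linger at suitable points, we can make the image $\mu$ of Lebesgue measure as close as we like to Haar measure in the weak$^*$ topology. By (Z1), we get a unital embedding $C(G)\to\JS$ that induces $\mu$. We now have unital homomorphisms
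\[\Lambda\to R\otimes\JS\otimes C(G)\to\JS_\omega\otimes\JS\otimes\JS\to(\JS\otimes\JS\otimes\JS)_\omega\cong\JS_\omega.\]
They are all injective, the third one because $\JS\otimes\JS$ is simple and nuclear. The limit trace pulls back to the trace on $\Lambda$ given by $\mu$. A suitable coordinate of a ucp lift is the required map $\sigma$.
\end{proof}

\begin{lemma}\label{step}
Let $\Lambda$ be a block of level $n$, let $K\subseteq\Lambda$ be compact, and let $\ep>0$. Then there are a block $\Lambda'$ of level $n+1$ and an equivariant ucp map $\theta\colon\Lambda\to\Lambda'$ such that
\[\|\theta(b)-b\|<\ep\quad\text{and}\quad|\tau(\theta(b))-\tau_\Lambda(b)|<\ep\]
for all $b\in K$ and all tracial states $\tau$ on $\Lambda'$. The norm is taken in $\OO$.
\end{lemma}
\begin{proof}
We may assume that $K$ is invariant. Take $\GG$ and $\delta<\ep$ from Lemma \ref{unique}, and take $\sigma$ from Lemma \ref{block}(4). Apply Lemma \ref{unique} to the inclusion $\Lambda\subseteq\OO_{(n+1)}\cong\OI\otimes\JS$ and to $1\otimes\sigma$. After adjusting the isomorphism by an inner automorphism, we may regard $\sigma$ as a map into the copy $D'\subseteq\OO_{(n+1)}$ of $1\otimes\JS$, with $\|\sigma(b)-b\|<\ep$ for $b\in K$. Let $\Lambda'$ be the block defined by $D'$, and put
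\[\theta(b)(t,g)=(1-t)b+t\,\gamma_g\big(\sigma(\gamma_g^{-1}(b))\big).\]
This is an equivariant ucp map into $\Lambda'$, and the first estimate is clear. Since $\partial\theta(b)(g)=\sigma(\gamma_g^{-1}(b))$ and $\tau_\Lambda$ is invariant, the second follows from Lemma \ref{block}(2).
\end{proof}

\subsection{The limit algebra}

\begin{proof}[Proof of Theorem \ref{model}]
Starting from any block $\Lambda_1$ of level $1$, we recursively choose finite sets $K_n\subseteq\Lambda_n$ and numbers $\ep_n>0$. We let $\theta_n\colon\Lambda_n\to\Lambda_{n+1}$ be given by Lemma \ref{step} for $K_n$ and $\ep_n$. Write $\theta_{m,n}\colon\Lambda_m\to\Lambda_n$ for the compositions. Fix a dense sequence $(b_{n,i})_i$ in each $\Lambda_n$, and put
\[\FF_n=\{\theta_{m,n}(b_{m,i})\colon m,i\le n\}.\]
We require that $\ep_1<1/4$, that $\ep_n\le\ep_{n-1}/2$, and that $K_n$ contain $\FF_n$, $\FF_n\cdot\FF_n$ and $\theta_{n-1}(K_{n-1})$. At stage $n$ we remain free to enlarge $K_n$ and to decrease $\ep_n$, in a way that depends on $\Lambda_n$ and on the earlier stages. We use this freedom four times below.

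The limits $\Theta_n(b)=\lim_m\theta_{n,m}(b)$ exist in $\OO$ for $b=b_{n,i}$, and hence for all $b\in\Lambda_n$. They define equivariant ucp maps with $\Theta_{n+1}\circ\theta_n=\Theta_n$ and
\begin{equation}\label{close}
\|\Theta_n(b)-b\|\le2\ep_n\quad\text{for }b\in K_n.
\end{equation}
Let $B$ be the closure of the increasing union $\bigcup_n\Theta_n(\Lambda_n)$. Every $b\in B$ is the limit of a sequence $b_n\in\FF_n$, and then also of $\Theta_n(b_n)$. If $c_n\in\FF_n$ converges to $c\in B$, then $\Theta_n(b_nc_n)\to bc$ by \eqref{close}. So $B$ is a separable, unital, invariant $C^*$-subalgebra of $\OO$.

\emph{$B$ is nuclear.} Approximate the identity of $\Lambda_n$ on $\FF_n$, within $1/n$, by ucp maps $\Lambda_n\to M_{k_n}\to\Lambda_n$. Extend the first map to $\OO$ by Arveson's theorem, and compose the second with $\Theta_n$. The resulting maps $B\to M_{k_n}\to B$ converge pointwise to the identity.

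\emph{$B$ is simple.} Let $b\in\FF_n$ with $\|b\|>3/4$, and put $c=\theta_n(b)$. As a function on $X$, the element $c$ is uniformly within $1/4$ of the constant $b$. By Lemma \ref{block}(1), there are $x_i\in\Lambda_{n+1}$ with $\sum_ix_i^*(c^*c-\frac14)_+x_i=1$. For each of the finitely many such $b$, we put the $x_i$ into $K_{n+1}$. We take $\ep_{n+1}$ so small that, by \eqref{close}, the sum remains invertible when $c$ and the $x_i$ are replaced by their images under $\Theta_{n+1}$. Then $\Theta_n(b)=\Theta_{n+1}(c)$ has norm greater than $1/2$ in every nonzero quotient of $B$. Every element of norm one in $B$ is a limit of such elements $\Theta_n(b)$, so it lies in no proper ideal.

\emph{$B$ has a unique tracial state.} Extend each $\tau_{\Lambda_n}$ to a state on $\OO$. Any weak$^*$ cluster point of these states restricts to a trace on $B$.

For uniqueness, note that by weak$^*$ compactness, a state on $\Lambda_{n+1}$ that is sufficiently close to tracial on a sufficiently large finite set is within $\ep_n$ of a tracial state on $\theta_n(\FF_n)$. By \eqref{close}, we can choose $K_{n+1}$ and $\ep_{n+1}$ so that this applies to $\tau\circ\Theta_{n+1}$ for every tracial state $\tau$ on $B$. Lemma \ref{step} then gives
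\[|\tau(\Theta_n(b))-\tau_{\Lambda_n}(b)|<2\ep_n\quad\text{for }b\in\FF_n.\]
This determines $\tau$.

\emph{$B$ is point-like.} By \eqref{close}, we can choose $K_n$ and $\ep_n$ so that $\Theta_n$ is a $(\GG,\delta)$-embedding, where $\GG$ and $\delta$ are given by Lemma \ref{unique} for $\FF_n$ and $1/n$. Let $j_n$ be the embedding $\Lambda_n\subseteq\OO_{(n+1)}\cong\OI$. The maps $\Theta_n\otimes1$ and $1\otimes j_n$ into the Kirchberg algebra $B\otimes\OI$ are then unitarily equivalent within $1/n$ on $\FF_n$. So every finite subset of $B\otimes1$ is approximately contained in a unital copy of $\OI$ in $B\otimes\OI$.

Since $\OI\cong\OI^{\otimes\infty}$, the same holds for every finite subset of $B\otimes\OI$. Indeed, approximate the subset in $B\otimes\OI^{\otimes k}$, and apply the previous statement to $B$ and the $(k+1)$-st tensor factor. A separable nuclear algebra that is locally approximated by nuclear subalgebras with the UCT satisfies the UCT \cite[Theorem 1.1]{Dad}. Thus $B\otimes\OI$ satisfies the UCT, its $K_1$-group is zero, and its $K_0$-group is generated by $[1]$. The same holds for $B$, which is $KK$-equivalent to it by the first factor embedding. Since $B$ has a tracial state, $[1]$ has infinite order.

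\emph{The action on $\JS$.} The algebra $A=B^{\otimes\infty}\otimes\JS$ is simple, point-like and $\JS$-stable, and it has a unique tracial state. Simple, separable, unital, nuclear, $\JS$-stable algebras with the UCT are classified by their Elliott invariant (see \cite{TWW,CETWW} and the references there), so $A\cong\JS$. Give $A$ the action $\alpha=(\gamma|_B)^{\otimes\infty}\otimes\id_\JS$.

Let $\varphi_{0,n}$, $\varphi_{1,n}$ and $y_n$ be given by Lemma \ref{block}(3) for $\Lambda_n$. We put $y_n$ into $K_n$, together with the images under $\varphi_{0,n}$ and $\varphi_{1,n}$ of the first $n$ terms of a fixed dense sequence in $C(G)$. By \eqref{close}, the equivariant cpc maps $\Theta_n\circ\varphi_{j,n}$ are asymptotically order zero, and
\[\Theta_n(\varphi_{0,n}(1))+\Theta_n(y_n)^*\,\Theta_n(\varphi_{1,n}(1))\,\Theta_n(y_n)\to1.\]
Place these maps, and the invariant contraction $\Theta_n(y_n)$, in the $n$-th tensor factor of $B^{\otimes\infty}$. They are then asymptotically central in $A$, and Lemma \ref{diagonal} gives a full family of $C(G)$-towers. By Theorem \ref{main}, $\dimRok(\alpha)\le1$.
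\end{proof}

\section{Outlook and open problems}

Theorem \ref{main} is sharp in three respects. First, the bound $1$ is attained by every nontrivial compact Lie group. Such a group has no action on $\JS$ of finite Rokhlin dimension with commuting towers \cite[Theorem 4.6]{HP1}, so the action in Theorem \ref{model} has dimension exactly $1$. Second, $\JS$-stability cannot be dropped, since all finite values occur on commutative algebras \cite{HP2}. Third, there is no analogous bound for the dimension with commuting towers, even on simple AF-algebras \cite{HP2}.

Theorem \ref{model} applies to infinite dimensional simple unital AF-algebras and to all Cuntz algebras. So the commuting tower hypothesis in \cite[Corollary 4.18]{G1} cannot be removed for any infinite compact Lie group.

We leave the following questions open.

\begin{qst}
Can an action of a compact group on a simple $C^*$-algebra, necessarily not $\JS$-stable, have finite Rokhlin dimension greater than $1$?
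\end{qst}

\begin{qst}
Can the action in Theorem \ref{model} be chosen to be strongly self-absorbing? If so, is it absorbed by every action of finite Rokhlin dimension on a separable $\JS$-stable $C^*$-algebra?
\end{qst}

\end{document}
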